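\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\bnz}{\smallsetminus\{\vv0\}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Isolated subspaces and a short proof of strong extremality for systems of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Beresnevich, Kleinbock and Margulis that good, weakly non-planar pushforwards of Federer measures are strongly extremal. The Kleinbock--Margulis non-divergence theorem is not used, and there is no induction and no flag of sublattices. Two observations take their place. A lattice with a very short vector has a primitive sublattice whose covolume is far below that of every other one of the same rank. And, by a single Vitali covering, one member of a family of good functions is rarely far below a given level while all the others are above it.
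\end{abstract}

{\small\noindent\emph{Key words and phrases}: strong extremality, weak non-planarity, good functions, Federer measures, geometry of numbers}

\section{Introduction}\label{intro}

Let $M_{m,n}$ be the space of real $m\times n$ matrices, and put $k=m+n$. Norms on $\R^k$ and on its exterior powers are Euclidean. For a real vector $\vv x=(x_i)$ write
$$
\Pi(\vv x)=\prod_i|x_i|\qquad\text{and}\qquad\Pi_+(\vv x)=\prod_i\max\{1,|x_i|\}.
$$
A matrix $Y\in M_{m,n}$ is \emph{very well multiplicatively approximable} (VWMA) if, for some $\ve>0$, infinitely many $\vv q\in\Z^n$ admit a $\vv p\in\Z^m$ with
\begin{equation}\label{vwma}
\Pi(Y\vv q-\vv p)<\Pi_+(\vv q)^{-1-\ve}.
\end{equation}
A measure on $M_{m,n}$ is \emph{strongly extremal} if the VWMA matrices form a null set.

Kleinbock and Margulis \cite{KM} settled the conjectures of Baker and Sprind\v zuk by proving that non-degenerate submanifolds of $\R^n$ are strongly extremal. Their theorem was extended to a wide class of measures by Kleinbock, Lindenstrauss and Weiss \cite{KLW}, and to matrices by Kleinbock, Margulis and Wang \cite{KMW}. Beresnevich, Kleinbock and Margulis \cite{BKM} then introduced weak non-planarity and proved Theorem~\ref{main} below. For later criteria for extremality and strong extremality see \cite{ABRS,BS,DFSU}.

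The proof in \cite{BKM} verifies a criterion from \cite{KMW}. That criterion rests on the quantitative non-divergence theorem of \cite{KM,KLW}, and this is where the difficulty lies. To prove that theorem, one attaches a flag of sublattices to most points by an induction over a partially ordered set, with a Besicovitch covering at each step. A more recent proof, due to de Saxc\'e \cite{dS}, is organised around Harder--Narasimhan filtrations and Grayson polygons. Both proofs work with flags, and both give an estimate that is uniform however far the lattices go into the cusp.

The starting point of this paper is that strong extremality does not require such uniformity. The Borel--Cantelli series converges exponentially fast, so we can afford to fix both the rank of a sublattice and the dyadic size of its covolume, and to sum over all choices. Once these are fixed, one sublattice per point and one covering are enough. Apart from linear algebra and basic measure theory, the proof quotes no results.

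The ingredients have the following sources. Lemma~\ref{gap} is a quantitative form of the uniqueness of the sublattice at a vertex of the polygon of Stuhler \cite{St} and Grayson \cite{Gr}; the weights in its proof are those of Eskin, Margulis and Mozes \cite[\S5]{EMM}. Lemma~\ref{cover} is akin to Sprind\v zuk's essential domains \cite{Sp}, to the covering step of \cite{KM}, and to the contraction property of Beresnevich and Velani \cite{BV}, as verified in \cite[\S6.4]{BKM}. Isolation and sparse covers play a similar role for flat surfaces in the work of Kerckhoff, Masur and Smillie \cite{KMS} and of Minsky and Weiss \cite{MW}. Lemmas~\ref{dani} and~\ref{lower} are shortened versions of arguments from \cite[\S3]{KMW} and \cite[\S4]{BKM}, respectively. What appears to be new is the combination of Lemmas~\ref{gap} and~\ref{cover}, which removes the need for the non-divergence theorem.

In \S\ref{results} we state the theorem and the measure estimate behind it. The estimate is proved in \S\ref{isolated} and the theorem in \S\ref{proof}. We close with two remarks on the scope of the method.

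\section{Main results}\label{results}

We first recall the terminology of \cite{BKM}. Let $\mu$ be a Radon measure on an open set $U\subset\R^d$. Balls are open, and $cV$ is the ball with the same centre as $V$ and $c$ times its radius. Write $\|f\|_{\mu,V}$ for the supremum of $|f|$ on $V\cap\supp\mu$.

Let $W\subset U$ be open. The measure $\mu$ is \emph{$D$-Federer on $W$} if $\mu(3V)\le D\mu(V)$ for all balls $V\subset W$ centred in $\supp\mu$. A function $f$ is \emph{$(C,\alpha)$-good on $W$} if, for all such balls and all $\ve>0$,
$$
\mu\big(\{x\in V:|f(x)|<\ve\}\big)\le C\big(\ve/\|f\|_{\mu,V}\big)^\alpha\mu(V),
$$
the condition being void when $\|f\|_{\mu,V}=0$. We call $\mu$ \emph{Federer} if almost every point has a neighbourhood on which $\mu$ is $D$-Federer for some $D$.

Let $F:U\to M_{m,n}$. The pair $(F,\mu)$ is \emph{good} if almost every point has a neighbourhood on which, for some $C,\alpha>0$, all linear combinations of $1$ and the minors of $F$ are $(C,\alpha)$-good. It is \emph{weakly non-planar} if, for every ball $V\subset U$ centred in $\supp\mu$ and all $A\in M_{n,m}$, $B\in M_{n,n}$ with $\rank(A|B)=n$,
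\begin{equation}\label{wnp}
\det\big(AF(x)+B\big)\ne0\quad\text{for some }x\in V\cap\supp\mu.
\end{equation}

\begin{theorem}[{\cite[Theorem 2.3]{BKM}}]\label{main}
Suppose that $\mu$ is a Federer measure on an open set $U\subset\R^d$ and that $F:U\to M_{m,n}$ is continuous. If $(F,\mu)$ is good and weakly non-planar, then $F(x)$ is not VWMA for $\mu$-almost every $x$; that is, $F_*\mu$ is strongly extremal.
\end{theorem}

For a rational subspace $L\subset\R^k$, let $\vv w_L$ be the exterior product of a basis of $L\cap\Z^k$, with $\vv w_{\{\vv0\}}=1$. It is defined up to sign, has integer coordinates and determines $L$. For $h\in\GL_k(\R)$, the number $\|h\vv w_L\|$ is the covolume of $h(L\cap\Z^k)$ in $hL$. We shall deduce Theorem~\ref{main} from the following estimate.

\begin{proposition}\label{estimate}
Let $V$ be a ball centred in $\supp\mu$ such that $\mu$ is $D$-Federer on $7V\subset U$, and let $h:7V\to\GL_k(\R)$ be continuous with $|\det h|\ge1$. Let $0<\rho\le1$ and $J\in\N$. Assume that, for every rational subspace $L$ with $0<\dim L<k$, the function $f_L(x)=\|h(x)\vv w_L\|$ has these properties:
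\begin{itemize}
\item[\rm(a)] $f_L$ is $(C,\alpha)$-good on $7V$;
\item[\rm(b)] $\|f_L\|_{\mu,V}\ge\rho$;
\item[\rm(c)] $f_L\ge2^{-J}$ on $V$.
\end{itemize}
Then for $0<\delta<\rho/2$,
$$
\mu\big(\{x\in V:\|h(x)\vv v\|<\delta^k\text{ for some }\vv v\in\Z^k\bnz\}\big)\le kJ\,CD^2\,(2\delta/\rho)^\alpha\mu(7V).
$$
\end{proposition}

Conditions (a) and (b) are the usual ones from \cite{KM,KLW}. The extra condition (c) will hold for a trivial reason, with $J$ of order $(\log\delta)^2$.

\section{Isolated subspaces}\label{isolated}

We need the classical inequality
\begin{equation}\label{submod}
\|h\vv w_{L\cap L'}\|\,\|h\vv w_{L+L'}\|\le\|h\vv w_L\|\,\|h\vv w_{L'}\|
\end{equation}
for rational subspaces $L,L'$. To see it, extend a basis of $L\cap L'\cap\Z^k$ to bases of $L\cap\Z^k$ and of $L'\cap\Z^k$. Then $\vv w_L=\vv w_{L\cap L'}\wedge\vv a$ and $\vv w_{L'}=\vv w_{L\cap L'}\wedge\vv b$, where $\vv a$ and $\vv b$ are exterior products of integer vectors, and $\vv w_{L\cap L'}\wedge\vv a\wedge\vv b$ is a non-zero integer multiple of $\vv w_{L+L'}$. Let $\vv a',\vv b'$ be obtained by projecting the factors of $h\vv a,h\vv b$ onto the orthogonal complement of $h(L\cap L')$, and put $c=\|h\vv w_{L\cap L'}\|$. The right side of \eqref{submod} equals $c^2\|\vv a'\|\|\vv b'\|$, and the left side is at most $c^2\|\vv a'\wedge\vv b'\|\le c^2\|\vv a'\|\|\vv b'\|$.

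Our first lemma concerns a single lattice. It says that a short vector produces a subspace which is isolated among those of its dimension.

\begin{lemma}\label{gap}
Let $|\det h|\ge1$ and $0<\delta<1$, and suppose that $\|h\vv v\|<\delta^k$ for some $\vv v\in\Z^k\bnz$. Then there is a rational subspace $L$ with $0<\dim L<k$ such that
$$
\|h\vv w_L\|<\delta\qquad\text{and}\qquad\|h\vv w_L\|\le\delta\,\|h\vv w_{L'}\|
$$
for every rational subspace $L'\ne L$ of the same dimension.
\end{lemma}

\begin{proof}
Choose a rational subspace $L$, of any dimension, that minimises
$$
\phi(L)=\delta^{-\ell(k-\ell)}\|h\vv w_L\|,\qquad\text{where }\ell=\dim L.
$$
The minimum exists because the vectors $h\vv w_L$ lie in a lattice of $\bigwedge\R^k$. We have $\|h\vv w_L\|\le\phi(L)\le\phi(\R\vv v)<\delta$. Since $\phi\ge1$ at $\{\vv0\}$ and at $\R^k$, it follows that $0<\ell<k$.

If $L'\ne L$ has dimension $\ell$, then $L\cap L'$ and $L+L'$ have dimensions $\ell-j$ and $\ell+j$ for some $j\ge1$. As $(\ell-j)(k-\ell+j)+(\ell+j)(k-\ell-j)=2\ell(k-\ell)-2j^2$, minimality and \eqref{submod} give
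$$
\phi(L)^2\le\phi(L\cap L')\,\phi(L+L')\le\delta^{2j^2}\phi(L)\,\phi(L').
$$
Hence $\phi(L)\le\delta\,\phi(L')$, which is the second inequality.
\end{proof}

The second lemma involves no lattices. It says that isolation at a prescribed level $\eta$ is rare, however many functions there are.

\begin{lemma}\label{cover}
Let $\mu$ and $V$ be as in Proposition~\ref{estimate}, let $\eta>0$ and $0<\theta<1$. Let $(f_i)$ be a countable family of continuous non-negative functions, $(C,\alpha)$-good on $7V$, with $\|f_i\|_{\mu,V}>\eta$. Let $E$ be the set of $x\in V\cap\supp\mu$ for which some index $i=i(x)$ satisfies
\begin{equation}\label{iso}
f_i(x)<\theta\eta\qquad\text{and}\qquad f_{i'}(x)\ge\eta\quad\text{for all }i'\ne i.
\end{equation}
Then $\mu(E)\le CD^2\theta^\alpha\mu(7V)$.
\end{lemma}

\begin{proof}
Fix $x\in E$ and put $i=i(x)$. Let $r$ be the distance from $x$ to the non-empty set
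$$
Z=\{y\in V\cap\supp\mu:f_i(y)\ge\eta\}.
$$
It is positive by continuity, and less than the diameter of $V$. Let $V_x$ be the ball with centre $x$ and radius $r/3$. Then $9V_x$ lies in $7V$ and meets $Z$, so $\|f_i\|_{\mu,9V_x}\ge\eta$.

The key point is that all points of $E\cap3V_x$ have the same index. Indeed, such a point $y$ is not in $Z$, so $f_i(y)<\eta$. By \eqref{iso} at $y$, this forces $i(y)=i$, and hence $f_i(y)<\theta\eta$. Therefore
\begin{equation}\label{local}
\mu(E\cap3V_x)\le\mu\big(\{y\in9V_x:f_i(y)<\theta\eta\}\big)\le C\theta^\alpha\mu(9V_x)\le CD^2\theta^\alpha\mu(V_x).
\end{equation}

Now cover a compact set $K\subset E$ by finitely many of the balls $V_x$. Go through them in order of decreasing radius, keeping each one that is disjoint from those already kept. The kept balls are disjoint subsets of $7V$, and their triples cover $K$. Summing \eqref{local} over them gives $\mu(K)\le CD^2\theta^\alpha\mu(7V)$. Since $E$ is Borel and $\mu$ is Radon, the same bound holds for $E$.
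\end{proof}

\begin{proof}[Proof of Proposition~\ref{estimate}]
For $0<\ell<k$ and $1\le j\le J$, let $E_{\ell,j}$ be the set $E$ of Lemma~\ref{cover} for the family $(f_L)_{\dim L=\ell}$, with $\eta=2^{-j}\rho$ and $\theta=2\delta/\rho$. By (a) and (b) that lemma applies, so $\mu(E_{\ell,j})\le CD^2(2\delta/\rho)^\alpha\mu(7V)$.

Suppose that $x\in V\cap\supp\mu$ and $\|h(x)\vv v\|<\delta^k$ for some $\vv v\in\Z^k\bnz$. Let $L$ be given by Lemma~\ref{gap} for $h(x)$. By that lemma and (c) we have $2^{-J}\le f_L(x)/\delta<1$, so
$$
2^{-j}\le f_L(x)/\delta<2^{1-j}\qquad\text{for some }j\in\{1,\dots,J\}.
$$
For this $j$ we get $f_L(x)<\theta\eta$, while $f_{L'}(x)\ge f_L(x)/\delta\ge\eta$ for every other $L'$ of the same dimension. Thus $x\in E_{\dim L,j}$. There are fewer than $kJ$ such sets, and the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

For $Y\in M_{m,n}$ and $\vv t\in\Z^k$ put
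$$
u_Y=\begin{pmatrix}I_m&Y\\0&I_n\end{pmatrix}\qquad\text{and}\qquad g_{\vv t}=\diag(2^{t_1},\dots,2^{t_k}).
$$
Let $\cT$ be the set of $\vv t\in\Z^k$ with
$$
t_1,\dots,t_m\ge0,\qquad t_{m+1},\dots,t_k\le0,\qquad t_1+\dots+t_k\ge0,
$$
and for $s\in\N$ let $\cT_s=\{\vv t\in\cT:\sum_i|t_i|\le s^2\}$.

We first turn solutions of \eqref{vwma} into short lattice vectors. The device of passing to a multiple of $\vv q$ comes from \cite{KLW} and \cite[Lemma 3.2]{KMW}.

\begin{lemma}\label{dani}
If $Y$ is VWMA, then for infinitely many $s\in\N$ there are $\vv t\in\cT_s$ and a non-zero $\vv z\in u_Y\Z^k$ with $\|g_{\vv t}\vv z\|\le\sqrt k\,2^{-s}$.
\end{lemma}

\begin{proof}
Take a solution of \eqref{vwma} with $Q=\Pi_+(\vv q)$ large, and put $s=\lfloor(\log_2Q)^{2/3}\rfloor$. We may assume that $\vv p$ is an integer point nearest to $Y\vv q$, so that $\vv y=Y\vv q-\vv p$ has all $|y_i|\le1$. Set
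$$
b_i=\max\{|y_i|,Q^{-1-\ve}\}\quad(1\le i\le m),\qquad b_{m+j}=\max\{1,|q_j|\}\quad(1\le j\le n).
$$
Either $b_1\cdots b_m=\Pi(\vv y)$, or one of these $m$ factors equals $Q^{-1-\ve}$ and the others are at most $1$. In both cases $b_1\cdots b_k\le Q^{-\ve}$. Also $Q^{-1-\ve}\le b_i\le Q$ for all $i$.

By the pigeonhole principle there is an integer $1\le a\le2^{ms}$ with $\dist(ay_i,\Z)\le2^{-s}$ for all $i\le m$. Let $\vv z=(aY\vv q-\vv p',a\vv q)\in u_Y\Z^k\bnz$, where $\vv p'$ is an integer point nearest to $aY\vv q$. Then
$$
|z_i|\le2^{ms}b_i\quad\text{for all }i,\qquad\text{and}\qquad|z_i|\le2^{-s}\quad\text{for }i\le m.
$$
Put $\tau_i=\lfloor-\log_2b_i\rfloor-(m+1)s$. Let $t_i=\max\{\tau_i,0\}$ for $i\le m$, and $t_i=\tau_i\le0$ for $i>m$. Then $2^{t_i}|z_i|\le2^{-s}$ for every $i$. Finally,
$$
\sum_it_i\ge\ve\log_2Q-k-k(m+1)s\qquad\text{and}\qquad\sum_i|t_i|=O(\log Q).
$$
Since $s=o(\log Q)$ and $\log Q=o(s^2)$, we have $\vv t\in\cT_s$ once $Q$ is large enough.
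\end{proof}

Next we show that weak non-planarity gives condition (b). As in \cite[\S4]{BKM}, we reduce to subspaces of dimension $m$ and use compactness.

\begin{lemma}\label{lower}
Let $(F,\mu)$ be weakly non-planar, and let $V\subset U$ be a ball centred in $\supp\mu$ on which $F$ is bounded. Then there is $\rho\in(0,1]$ such that
$$
\sup_{x\in V\cap\supp\mu}\|g_{\vv t}u_{F(x)}\vv w\|\ge\rho\|\vv w\|
$$
for all $\vv t\in\cT$ and all $\vv w=\vv v_1\wedge\dots\wedge\vv v_\ell$ with $\vv v_i\in\R^k$ and $0<\ell<k$.
\end{lemma}

\begin{proof}
Fix $\ell$. The coordinates on $\bigwedge^\ell\R^k$ are indexed by the $\ell$-element sets $I\subset\{1,\dots,k\}$. Call $I$ \emph{admissible} if it contains, or is contained in, $\{1,\dots,m\}$. In that case $\sum_{i\in I}t_i\ge0$, so $g_{\vv t}$ does not shrink the $I$-th coordinate. Hence the supremum in the lemma is at least
$$
N(\vv w)=\max_{I\text{ admissible}}\big\|(u_{F(\cdot)}\vv w)_I\big\|_{\mu,V}.
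$$
The seminorm $N$ is continuous and independent of $\vv t$, and the decomposable unit vectors form a compact set. So it suffices to show that $N(\vv w)>0$ when $\vv v_1,\dots,\vv v_\ell$ are linearly independent.

Let $L$ be their span. Choose an $m$-dimensional subspace $L'$ that contains, or is contained in, $L$, and write $L'=\ker(-A|B)$ with $\rank(A|B)=n$. Take $x$ as in \eqref{wnp} and put $Y=F(x)$. The kernel of $(I_m|Y)$ consists of the vectors $(-Y\vv q,\vv q)$ with $\vv q\in\R^n$, and $(-A|B)$ sends such a vector to $(AY+B)\vv q$. So this kernel meets $L'$ trivially, and $(I_m|Y)$ maps $L'$ bijectively onto $\R^m$. Its restriction to $L$ therefore has rank $\min\{\ell,m\}$.

Thus the matrix with columns $u_Y\vv v_1,\dots,u_Y\vv v_\ell$, which has rank $\ell$, has $\min\{\ell,m\}$ independent rows among its first $m$. Extend these to $\ell$ independent rows. Their index set $I$ is admissible, and $(u_Y\vv w)_I\ne0$.
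\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Almost every point of $U$ lies in $\supp\mu$ and is the centre of a ball $V$ such that, for some $D,C_0,\alpha>0$, the closure of $7V$ lies in $U$, the measure $\mu$ is $D$-Federer on $7V$, and all linear combinations of $1$ and the minors of $F$ are $(C_0,\alpha)$-good on $7V$. Countably many such balls cover almost all of $U$, so it is enough to treat one of them.

Let $s$ be large, $\vv t\in\cT_s$ and $h(x)=g_{\vv t}u_{F(x)}$. Then $\det h\ge1$. We check the three conditions of Proposition~\ref{estimate}.

\smallskip
(a) Every minor of $u_Y$ is $0$, $\pm1$ or, up to sign, a minor of $Y$. So the coordinates of $h(x)\vv w_L$, of which there are at most $2^k$, are $(C_0,\alpha)$-good on $7V$. Given a ball $V'\subset7V$ centred in $\supp\mu$, let $f$ be the coordinate with the largest $\|f\|_{\mu,V'}$. Then $|f|\le f_L$ and $\|f_L\|_{\mu,V'}\le2^k\|f\|_{\mu,V'}$. Hence $f_L$ is $(2^{k\alpha}C_0,\alpha)$-good on $7V$.

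\smallskip
(b) Since $\|\vv w_L\|\ge1$, Lemma~\ref{lower} gives this condition with $\rho$ independent of $s$ and $\vv t$.

\smallskip
(c) The matrices $u_{F(x)}^{-1}=u_{-F(x)}$ are bounded on $V$, so $\|u_{F(x)}\vv w_L\|\ge c$ for some $c>0$ independent of $x\in V$ and $L$. Hence $f_L\ge c\,2^{-s^2}$ on $V$, and for large $s$ we may take $J=2s^2$.

\smallskip
Put $\delta=2^{1-s/k}$, so that $\delta^k>\sqrt k\,2^{-s}$. Let $X_s$ be the set of $x\in V$ such that $\|g_{\vv t}u_{F(x)}\vv v\|<\delta^k$ for some $\vv t\in\cT_s$ and some $\vv v\in\Z^k\bnz$. The set $\cT_s$ has at most $(2s^2+1)^k$ elements, so Proposition~\ref{estimate} gives
$$
\mu(X_s)=O\big(s^{2k+2}\,2^{-\alpha s/k}\big)\qquad\text{as }s\to\infty.
$$
By the Borel--Cantelli lemma, almost every $x\in V$ lies in only finitely many $X_s$. By Lemma~\ref{dani}, $F(x)$ is not VWMA for any such $x$.
\end{proof}

\section{Final remarks}

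\subsection{Comparison with quantitative non-divergence}
For unimodular $h$, and with a larger dilate of $V$ in place of $7V$, \cite[Theorem 4.3]{KLW} bounds the measure in Proposition~\ref{estimate} by a constant times $(\delta^k/\rho)^\alpha\mu(V)$, without assuming (c). Our bound has a smaller exponent and the extra factor $J$. Neither loss affects Theorem~\ref{main}. However, the proposition does not replace the non-divergence theorem in problems such as non-escape of mass, where $\delta$ stays fixed while $\vv t\to\infty$.

\subsection{Manifolds}
Goodness of $(F,\mu)$ is a hypothesis of Theorem~\ref{main}. To apply the theorem to Lebesgue measure and an analytic or non-degenerate map, one verifies this hypothesis as before, by means of \cite[Proposition 3.4]{KM}, which is a statement of real analysis. With that input, the case $m=1$ of the argument above is also a proof of the Baker--Sprind\v zuk conjecture.

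\end{document}
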